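\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\chio}{\chi_o}
\newcommand{\omo}{\omega_o}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}

\title{Sharp Asymptotics for Oriented Colourings of Graphs on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chio(g)$ denote the largest oriented chromatic number of a graph with Euler genus at most $g$. We prove that
$$
\chio(g)=\frac{2g}{\log_2 g-3\log_2\log_2 g+O(1)},
$$
and that the same formula holds for the largest order of an oriented clique with Euler genus at most $g$. In particular, $\chio(g)=(2+o(1))\,g/\log_2 g$. This closes the gap between the bounds $\Omega(g/\log g)\leq \chio(g)\leq O(g\log g)$ of Clow, and improves both of them.
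\end{abstract}

\maketitle

\section{Introduction}

An \emph{oriented graph} is obtained from a finite simple graph by giving each edge a direction. Undirected notions such as degree and Euler genus refer to the underlying simple graph. An \emph{oriented homomorphism} from an oriented graph $G$ to an oriented graph $H$ is a map $\phi:V(G)\to V(H)$ such that $(\phi(u),\phi(v))\in E(H)$ whenever $(u,v)\in E(G)$. We call $\phi(v)$ the \emph{colour} of $v$. The \emph{oriented chromatic number} $\chio(G)$ is the least order of an oriented graph to which $G$ has an oriented homomorphism, and $G$ is an \emph{oriented clique} if $\chio(G)=|V(G)|$. Among oriented graphs with Euler genus at most $g$, let $\chio(g)$ be the largest oriented chromatic number and let $\omo(g)$ be the largest order of an oriented clique. Thus $\omo(g)\leq\chio(g)$. Throughout, $\log$ is the logarithm to base $2$ and $\ln$ is the natural logarithm.

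The study of oriented colourings goes back to Courcelle \cite{courcelle} and to Raspaud and Sopena \cite{raspaud}, who used acyclic colourings to show that $\chio(0)\leq 80$. For general $g$, the first upper bounds were exponential in a power of $g$. Kostochka, Sopena, and Zhu \cite{ksz} obtained $\chio(g)\leq 2^{O(g)}$, the work of Alon, Mohar, and Sanders \cite{ams} on acyclic colourings gives $2^{O(g^{4/7})}$, and Aravind and Subramanian \cite{aravind} reached $2^{O(g^{1/2+\varepsilon})}$ for every $\varepsilon>0$. Bradshaw, Clow, and Xu \cite{bcx} proved the first polynomial bound, $\chio(g)=O(g^{6400})$, and asked for the correct exponent.

Clow \cite{clow} showed that this exponent is $1$, by proving that
\begin{equation}\label{Eq: Clow}
(1-o(1))\frac{g}{\log g}\leq \chio(g)\leq 2^{40}g\ln g.
\end{equation}
The lower bound comes from oriented cliques with $n$ vertices and about $n\log n$ edges. That number of edges is asymptotically least possible, by results of F\"uredi, Horak, Pareek, and Zhu \cite{fhpz} and of Kostochka, {\L}uczak, Simonyi, and Sopena \cite{klss}. The two sides of \eqref{Eq: Clow} differ by a factor of order $\log^2 g$. To our knowledge neither has been improved, and these orders of magnitude are reported as the best known in the recent paper \cite{clowMAD}.

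Our main result determines $\chio(g)$ up to a factor of $1+O(1/\log g)$. We have not tried to optimise the constants $6$ and $13$.

\begin{theorem}\label{Thm: Main}
For all sufficiently large integers $g$,
$$
\frac{2g}{\log g-3\log\log g+6}\leq\omo(g)\leq\chio(g)\leq\frac{2g}{\log g-3\log\log g-13}.
$$
\end{theorem}

It follows that both $\chio(g)$ and $\omo(g)$ are equal to
$$
\frac{2g}{\log g}+\frac{6g\log\log g}{\log^2 g}+O\Big(\frac{g}{\log^2 g}\Big).
$$
So the upper bound in \eqref{Eq: Clow} is lowered by a factor of order $\log^2 g$, and the lower bound is asymptotically doubled.

The shape of the formula can be read from the construction. In an orientation of $K_{k,n}$, the $k$ vertices on one side can force distinct colours on $2^k$ vertices on the other, and the Euler genus is about $kn/2$. This accounts for the leading term. Diagonals can be added to the faces of a quadrangular embedding without changing the surface, and they allow $n$ to be of order $k^22^k$ rather than $2^k$. Then $g$ has order $k^32^k$, so $k=\log g-3\log\log g+O(1)$.

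Section~2 collects notation and standard facts. The lower bound is proved in Section~3. In Section~4 we reduce the upper bound to graphs with $O(g)$ edges, and in Section~5 we colour such graphs. Section~6 discusses future work, including a conjecture from \cite{clow} on minor closed families.

\section{Preliminaries}

We follow \cite{west} for graph theory and \cite{mohar} for embeddings. A \emph{surface} is a compact connected $2$-manifold without boundary, orientable or not. If a graph with $n$ vertices and $m$ edges has a $2$-cell embedding with $f$ faces in a surface, then the \emph{Euler genus} of the surface is $2-n+m-f$. The Euler genus of a graph is the least Euler genus of a surface in which it embeds. We use the following standard consequence of Euler's formula.

\begin{lemma}[see \cite{mohar}]\label{Lemma: Euler}
A simple graph with $n$ vertices and Euler genus at most $g$ has at most $3n+3g$ edges. If it is bipartite, then it has at most $2n+2g$ edges.
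\end{lemma}

Let $G$ be an oriented graph. The sets of in-neighbours and out-neighbours of a vertex $v$ are $N^-(v)$ and $N^+(v)$, and $N(v)$ is their union. For $A\subseteq V(G)$ we write $d_A(v)=|N(v)\cap A|$. For disjoint sets $A$ and $B$, the number of edges between them, in either direction, is $e(A,B)$.

A \emph{$2$-dipath} is a directed path with two edges. Two distinct vertices \emph{see} each other if they are adjacent or are the ends of a $2$-dipath. Such vertices get different colours under every oriented homomorphism, so an oriented graph in which all pairs see each other is an oriented clique. Conversely, suppose $u$ and $v$ do not see each other. To \emph{identify} them is to replace them by one vertex with in-neighbourhood $N^-(u)\cup N^-(v)$ and out-neighbourhood $N^+(u)\cup N^+(v)$. These two sets are disjoint, so the result is an oriented graph $H$. There is an oriented homomorphism from $G$ to $H$, and hence $\chio(G)\leq\chio(H)$.

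For $B\subseteq V(G)$, a \emph{pattern on $B$} is a map $\sigma:B\to\{-1,1\}$. A vertex $v\notin B$ \emph{fits} $\sigma$ if $\sigma$ equals $1$ on $N^+(v)\cap B$ and $-1$ on $N^-(v)\cap B$. A uniformly random pattern is fitted by $v$ with probability $2^{-d_B(v)}$. Two vertices that fit the same pattern on $B$ are not the ends of any $2$-dipath with its middle vertex in $B$.

Asymptotic notation in $g$ refers to $g\to\infty$, and is uniform over all graphs under consideration.

\section{Large Oriented Cliques on Surfaces}

In this section we prove the lower bound of Theorem~\ref{Thm: Main}. We first show that a graph of small maximum degree can be drawn inside the faces of a quadrangular embedding of a complete bipartite graph. We then apply this to a disjoint union of small oriented cliques.

A \emph{perfect matching on a set} $V$ is a partition of $V$ into pairs. Two perfect matchings on $V$ are \emph{compatible} if their union is a single cycle through all of $V$.

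\begin{lemma}\label{Lemma: Matchings}
Let $M$ and $M'$ be perfect matchings, possibly equal, on a set $V$ with $|V|\geq4$. Then some perfect matching on $V$ is compatible with both $M$ and $M'$.
\end{lemma}

\begin{proof}
We build a matching $L$ one pair at a time, keeping the multigraphs $M+L$ and $M'+L$ free of cycles, including cycles of length $2$. Each of these multigraphs is then a disjoint union of paths, whose ends are exactly the vertices not covered by $L$.

Suppose at least four vertices are uncovered, and let $x$ be one of them. Let $y$ and $y'$ be the other ends of the paths containing $x$ in $M+L$ and in $M'+L$. Choose an uncovered vertex $z\notin\{x,y,y'\}$ and add $xz$ to $L$. This creates no cycle. When just two uncovered vertices remain, both multigraphs are spanning paths with those two vertices as ends. Adding this last pair to $L$ closes both paths into spanning cycles.
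\end{proof}

Let $F\vee\overline{K_k}$ be the graph obtained from a graph $F$ by adding $k$ pairwise non-adjacent vertices, each adjacent to all of $V(F)$. It is known that such joins often have the same genus as their spanning complete bipartite subgraph; see Craft \cite{craft} and Ellingham and Stephens \cite{ellingham}. The next lemma is a statement of this known type, and we prove the version we need directly.

\begin{lemma}\label{Lemma: Join}
Let $F$ be a graph of even order $n\geq4$, and let $k\geq\max\{4,2\Delta(F)+2\}$. Then $F\vee\overline{K_k}$ has Euler genus at most $(k-2)(n-2)/2$.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta(F)$. By Vizing's theorem, $E(F)$ is the union of $\Delta+1$ matchings. Extend these arbitrarily to perfect matchings $M_1,M_3,\dots,M_{2\Delta+1}$ on the set $V(F)$. We read indices modulo $k$, and note that no two of the indices used so far are consecutive. Choose the remaining perfect matchings $M_i$ one at a time, using Lemma~\ref{Lemma: Matchings} to make $M_i$ compatible with whichever of $M_{i-1}$ and $M_{i+1}$ have already been chosen. In the end, $M_{i-1}$ and $M_i$ are compatible for every $i$.

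Let $h_1,\dots,h_k$ be the added vertices, and let $K$ be the complete bipartite graph between them and $V(F)$. For each $i$ and each pair $xy\in M_i$, attach a disc to $K$ along the $4$-cycle $h_i\,x\,h_{i+1}\,y$. Each edge $h_ix$ lies on exactly two discs, one arising from $M_{i-1}$ and one from $M_i$. The link of a vertex $x\in V(F)$ is the cycle $h_1h_2\cdots h_k$, and the link of $h_i$ is the cycle $M_{i-1}\cup M_i$. As every link is a single cycle and $K$ is connected, we obtain a surface in which $K$ is $2$-cell embedded with $kn/2$ faces. Its Euler genus is
$$
2-(n+k)+kn-\frac{kn}{2}=\frac{(k-2)(n-2)}{2}.
$$
Each edge $xy$ of $F$ belongs to some $M_i$, and we draw it as a diagonal of the face $h_i\,x\,h_{i+1}\,y$. Different edges use different faces, so this embeds $F\vee\overline{K_k}$.
\end{proof}

For the small oriented cliques we use a standard circulant construction.

\begin{lemma}\label{Lemma: Circulant}
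For every integer $q\geq2$ there is an oriented graph $Z_q$ with $2q^2$ vertices and maximum degree $4q-4$ in which every two vertices see each other.
\end{lemma}

\begin{proof}
Let $A=\{1,\dots,q\}\cup\{iq:2\leq i\leq q-1\}$, a set of $2q-2$ integers. Let $Z_q$ have vertex set $\mathbb{Z}/2q^2\mathbb{Z}$ and edges $(x,x+a)$ for $a\in A$. Since $A\subseteq\{1,\dots,q^2-1\}$, this is an oriented graph, and each vertex has degree $4q-4$. Any two distinct vertices can be written as $x$ and $x+d$ with $1\leq d\leq q^2$. Then $d=iq+j$ for some $0\leq i\leq q-1$ and $1\leq j\leq q$. Hence $d$ is an element of $A$ or a sum of two elements of $A$, and the two vertices see each other.
\end{proof}

We can now assemble the construction.

\begin{theorem}\label{Thm: Lower}
For all sufficiently large integers $g$,
$$
\omo(g)\geq\frac{2g}{\log g-3\log\log g+6}.
$$
\end{theorem}

\begin{proof}
Let $\lambda=\log g$, and set
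$$
k=\Big\lceil\lambda-3\log\lambda+\frac{13}{2}\Big\rceil,\qquad q=\Big\lfloor\frac k8\Big\rfloor,\qquad t=\Big\lfloor\frac{g}{(k-2)q^2}\Big\rfloor.
$$
Then $t=(2^6+o(1))g/\lambda^3$ and $2^k\geq2^{13/2}g/\lambda^3$, so $k\leq t\leq2^k$ for large $g$. Choose a set $\mathcal{P}\subseteq\{-1,1\}^k$ of $t$ vectors which includes the $k$ vectors having exactly one entry equal to $1$. Let $F$ be the disjoint union of copies $Z^\sigma$ of $Z_q$, one for each $\sigma\in\mathcal{P}$. Form $G$ from $F$ by adding vertices $h_1,\dots,h_k$ and, for each $v\in V(Z^\sigma)$ and each $i$, adding the edge $(v,h_i)$ if $\sigma_i=1$ and the edge $(h_i,v)$ if $\sigma_i=-1$.

We check that $G$ is an oriented clique. Vertices in the same copy of $Z_q$ see each other by Lemma~\ref{Lemma: Circulant}. Vertices in different copies $Z^\sigma$ and $Z^\tau$ are the ends of a $2$-dipath through any $h_i$ with $\sigma_i\neq\tau_i$. Each $h_i$ is adjacent to all of $V(F)$. Finally, for $i\neq j$ some $\sigma\in\mathcal{P}$ has $\sigma_i\neq\sigma_j$, and then $h_i$ and $h_j$ are the ends of a $2$-dipath through any vertex of $Z^\sigma$.

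The order $n=2q^2t$ of $F$ is even, and $2\Delta(F)+2=8q-6\leq k$. By Lemma~\ref{Lemma: Join}, the Euler genus of $G$ is at most $(k-2)q^2t\leq g$. Moreover,
$$
|V(G)|\geq n\geq\frac{2g}{k-2}-2q^2\geq\frac{2g}{\lambda-3\log\lambda+\frac{11}{2}}-O(\lambda^2)\geq\frac{2g}{\lambda-3\log\lambda+6}
$$
for large $g$, since the last two fractions differ by $(1+o(1))g/\lambda^2$.
\end{proof}

\section{Reducing to Graphs with Few Edges}

A graph with Euler genus at most $g$ may be arbitrarily large. The aim of this section is to show that, at a negligible cost in colours, its size may be assumed to be linear in $g$. We allow the graph with no vertices, whose oriented chromatic number is $0$.

\begin{theorem}\label{Thm: Reduction}
Let $g\geq2$. For every oriented graph $G$ with Euler genus at most $g$, there is an oriented graph $G'$ with Euler genus at most $g$, at most $51g$ vertices, and at most $156g$ edges, such that
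$$
\chio(G)\leq\chio(G')+O(\log g).
$$
\end{theorem}

Call an oriented graph $H$ \emph{comprehensive} if, for all disjoint sets $A^-,A^+\subseteq V(H)$ with $|A^-|+|A^+|\leq12$, at least $12$ vertices $z$ satisfy $A^-\subseteq N^-(z)$ and $A^+\subseteq N^+(z)$. This is a special case of a notion used by Clow and Stacho \cite{clowstacho}. The usual random construction shows that any given target can be made comprehensive by adding only a few vertices.

\begin{lemma}\label{Lemma: Completion}
There is an absolute constant $C$ such that every oriented graph $H_0$ of order $n$ is a subgraph of a comprehensive oriented graph of order at most $n+C\log(n+2)$.
\end{lemma}

\begin{proof}
Add to $H_0$ twelve disjoint groups of $s>12$ new vertices. Join every pair of vertices containing a new vertex by an edge, with directions chosen uniformly and independently. Fix a pair $(A^-,A^+)$ as in the definition, and fix a group. At least $s-12$ vertices $z$ of the group lie outside $A^-\cup A^+$. Each of them, independently, satisfies $A^-\subseteq N^-(z)$ and $A^+\subseteq N^+(z)$ with probability at least $2^{-12}$. There are at most $(2n+24s+1)^{12}$ pairs $(A^-,A^+)$. So the probability that some group has no suitable vertex for some pair is at most
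$$
12(2n+24s+1)^{12}\exp\big(-2^{-12}(s-12)\big).
$$
This is less than $1$ if $s=\lceil C'\log(n+2)\rceil$ for a large enough absolute constant $C'$.
\end{proof}

We use two operations, which are minor variants of the reductions in \cite[Lemmas~4.3 and~4.4]{clow}.
\begin{itemize}
\item[(R1)] Delete a vertex of degree at most $3$, and join each non-adjacent pair of its neighbours by an edge with an arbitrary direction.
\item[(R2)] Delete an edge whose ends both have degree at most $12$.
\end{itemize}

\begin{lemma}\label{Lemma: Operations}
Let $G'$ be obtained from an oriented graph $G$ by one application of \emph{(R1)} or \emph{(R2)}. Then the Euler genus of $G'$ is at most that of $G$. Furthermore, if $G'$ has an oriented homomorphism to a comprehensive oriented graph $H$, then so does $G$.
\end{lemma}

\begin{proof}
The first claim is clear for (R2). For (R1), any two edges at the deleted vertex are consecutive around it in an embedding of $G$. The new edges can therefore be drawn alongside the deleted ones without crossings.

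Let $\phi$ be an oriented homomorphism from $G'$ to $H$. If (R1) deleted the vertex $v$, then the neighbours of $v$ are pairwise adjacent in $G'$, and so have distinct colours. Applying the definition of a comprehensive graph to $A^-=\phi(N^-(v))$ and $A^+=\phi(N^+(v))$ provides a colour for $v$.

Suppose instead that (R2) deleted the edge between $u$ and $v$. At each vertex of $G'$, the colours of the in-neighbours are disjoint from the colours of the out-neighbours. Hence there are at least $12$ choices for the colour of $u$ under which $\phi$ remains an oriented homomorphism from $G'$ to $H$. Recolour $u$ with one that is not used on any of the at most $11$ neighbours of $v$ in $G'$. Now the in-neighbours and out-neighbours of $v$ in $G$ have disjoint sets of colours, with at most $12$ colours in total. So $v$ can be recoloured to give an oriented homomorphism from $G$ to $H$.
\end{proof}

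\begin{proof}[Proof of Theorem~\ref{Thm: Reduction}]
Starting from $G$, apply (R1) and (R2) for as long as possible. Each step reduces the sum of the numbers of vertices and edges, so the process ends with some oriented graph $G'$. By Lemma~\ref{Lemma: Operations}, $G'$ has Euler genus at most $g$. Say $G'$ has $n$ vertices and $m$ edges. Every vertex of $G'$ has degree at least $4$ and every edge has an end of degree at least $13$, so
$$
n=\sum_{(u,v)\in E(G')}\Big(\frac1{\deg(u)}+\frac1{\deg(v)}\Big)\leq\Big(\frac14+\frac1{13}\Big)m=\frac{17}{52}m.
$$
Lemma~\ref{Lemma: Euler} now gives $m\leq\frac{51}{52}m+3g$. Thus $m\leq156g$ and $n\leq51g$.

There is an oriented homomorphism from $G'$ to an oriented graph $H_0$ of order $\chio(G')\leq51g$. By Lemma~\ref{Lemma: Completion}, $H_0$ is contained in a comprehensive oriented graph $H$ of order at most $\chio(G')+O(\log g)$. Undoing the operations one at a time with Lemma~\ref{Lemma: Operations}, we obtain an oriented homomorphism from $G$ to $H$.
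\end{proof}

\section{Colouring Graphs with Few Edges}

It remains to colour the graphs produced in Section~4. We will prove the following theorem, and deduce Theorem~\ref{Thm: Main} at the end of the section.

\begin{theorem}\label{Thm: Sparse}
Let $g$ be sufficiently large. If $G$ is an oriented graph with Euler genus at most $g$, at most $51g$ vertices, and at most $156g$ edges, then
$$
\chio(G)\leq\frac{2g}{\log g-3\log\log g-12}+O\Big(\frac{g}{\log^3g}\Big).
$$
\end{theorem}

Rather than fix a target in advance, we build one from $G$ by identifying vertices. The vertices of large degree are few, and they are left alone. Those with few neighbours of large degree can be collapsed to a negligible number of vertices. Euler's formula shows that at most $(2+o(1))g/\log g$ vertices are left, and identifying some of these in pairs yields the second order term.

We begin with two lemmas that do not involve surfaces. The first performs the collapse. Its greedy step is in the spirit of Wood's \cite{wood} use of harmonious colourings.

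\begin{lemma}\label{Lemma: Collapse}
Let $H$ be an oriented graph, let $B$ and $S$ be disjoint subsets of $V(H)$, and let $D\geq1$ and $\theta\geq0$ be real numbers. Suppose that every vertex outside $B$ has degree at most $D$, and that $d_B(v)\leq\theta$ for all $v\in S$. Then
$$
\chio(H)\leq|V(H)\setminus S|+\frac{|S|}{D}+3D^4\big\lceil2^\theta\ln(|S|+1)\big\rceil.
$$
\end{lemma}

\begin{proof}
Let $r=\lceil2^\theta\ln(|S|+1)\rceil$, and choose patterns $\sigma_1,\dots,\sigma_r$ on $B$ uniformly and independently. The probability that some vertex of $S$ fits none of them is at most $|S|\exp(-2^{-\theta}r)<1$. We may therefore fix the patterns, and assign each $v\in S$ a \emph{type} $i\in\{1,\dots,r\}$ such that $v$ fits $\sigma_i$. Give each vertex of $H$ weight $1$.

Repeat the following step for as long as possible. Find two vertices of the same type, each of weight at most $D$, which do not see each other in the current oriented graph, and identify them. The new vertex inherits their type, and its weight is the sum of their weights. Vertices outside $S$ have no type and are never identified. Let $H'$ be the final oriented graph, so that $\chio(H)\leq|V(H')|$.

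In $H'$ all weights are at most $2D$, and a vertex outside $B$ of weight $w$ has degree at most $wD$. Also, every vertex of type $i$ still fits $\sigma_i$. At most $|S|/D$ vertices have weight greater than $D$. Now consider the vertices of a fixed type whose weight is at most $D$. Any two of them see each other, since the process has stopped. As they fit the same pattern, they must be adjacent or have a common neighbour outside $B$. Each of them has degree at most $D^2$, and each vertex outside $B$ has degree at most $2D^2$. Counting from any one of them, their number is at most $1+D^2+D^2(2D^2-1)\leq3D^4$. Summing over the $r$ types completes the proof.
\end{proof}

The second lemma will supply the pairs to be identified. Its proof combines two classical arguments. One is Hansel's proof \cite{hansel} of the lower bound for covering a complete graph by bipartite graphs, a bound also due to Katona and Szemer\'edi \cite{katona}; see Mubayi and Vishwanathan \cite{mubayi} for an extension to the chromatic number. The other is the proof of the Caro--Wei bound by a random ordering, see \cite{alonspencer}.

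\begin{lemma}\label{Lemma: Hansel}
Let $H$ be an oriented graph and let $B$ and $W$ be disjoint subsets of $V(H)$. Suppose that $W$ is non-empty and every two vertices of $W$ see each other. Let
$$
\beta=\frac{e(W,B)}{|W|}\qquad\text{and}\qquad Q=\sum_{x\in V(H)\setminus B}d_W(x)^2.
$$
Then $|W|^2\leq2^\beta(|W|+Q)$.
\end{lemma}

\begin{proof}
Let $J$ be the simple graph on $W$ in which two vertices are joined if, in $H$, they are adjacent or have a common neighbour outside $B$. Then
$$
\sum_{v\in W}\deg_J(v)\leq\sum_{x\in W}d_W(x)+\sum_{x\notin B}d_W(x)(d_W(x)-1)\leq Q.
$$
Choose a pattern $\sigma$ on $B$ and a linear order of $W$, uniformly and independently. Call $v\in W$ \emph{selected} if it fits $\sigma$ and precedes all of its neighbours in $J$. Two selected vertices would be non-adjacent in $J$ and would fit the same pattern, so they would not see each other. Hence at most one vertex is selected. Taking expectations, and applying the inequality of arithmetic and geometric means twice, we get
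$$
1\geq\sum_{v\in W}\frac{2^{-d_B(v)}}{1+\deg_J(v)}\geq\frac{|W|2^{-\beta}}{\prod_{v\in W}(1+\deg_J(v))^{1/|W|}}\geq\frac{|W|2^{-\beta}}{1+Q/|W|}.
$$
This rearranges to the stated inequality.
\end{proof}

For the next two lemmas and the proof of Theorem~\ref{Thm: Sparse}, let $G=(V,E)$ satisfy the hypotheses of that theorem. Put
$$
\lambda=\log g,\qquad\theta=\lambda-16\log\lambda,\qquad\kappa=\lambda-3\log\lambda-12,
$$
and partition $V$ into the sets
$$
B_0=\{v\in V:\deg(v)>\lambda^3\},\qquad T=\{v\in V\setminus B_0:d_{B_0}(v)>\theta\},\qquad S=V\setminus(B_0\cup T).
$$
The degrees in $G$ sum to at most $312g$, so $|B_0|\leq312g/\lambda^3$. Lemma~\ref{Lemma: Euler}, applied to the bipartite subgraph between $B_0$ and $T$, gives $\theta|T|\leq2|T|+2|B_0|+2g$. Therefore
\begin{equation}\label{Eq: Size of T}
|T|\leq\frac{2g+2|B_0|}{\theta-2}=\frac{2g}{\lambda}+O\Big(\frac{g\log\lambda}{\lambda^2}\Big).
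\end{equation}

If $T$ is nearly this large, then the edges between $B_0$ and $T$ use up almost all of the genus. We show next that few other vertices can then have many more than $\lambda$ neighbours in $T$.

\begin{lemma}\label{Lemma: Squares}
If $|T|\geq2g/\lambda$, then there is a set $B_1\subseteq V\setminus B_0$ with $|B_1|=o(g/\lambda^2)$ such that
$$
\sum_{x\in V\setminus(B_0\cup B_1)}d_T(x)^2\leq1250g\lambda.
$$
\end{lemma}

\begin{proof}
Let $X$ be any subset of $V\setminus B_0$. The bipartite subgraph between $B_0\cup X$ and $T\setminus X$ has at least $\theta(|T|-|X|)+e(X,T\setminus X)$ edges and at most $|B_0|+|X|+|T|$ vertices. By Lemma~\ref{Lemma: Euler},
\begin{equation}\label{Eq: Cut}
e(X,T\setminus X)\leq(\theta+2)|X|+2g+2|B_0|-(\theta-2)|T|\leq\lambda|X|+R,
\end{equation}
where
$$
R=2g+2|B_0|-(\theta-2)\frac{2g}{\lambda}=O\Big(\frac{g\log\lambda}{\lambda}\Big).
$$

Let $Y=\{x\in V\setminus B_0:d_T(x)>4\lambda\}$ and $\Sigma=\sum_{x\in Y}d_T(x)$, so that $4\lambda|Y|\leq\Sigma$. Form $X$ by including each vertex of $Y$ independently with probability $1/2$. There are $\Sigma$ ordered pairs $(x,v)\in Y\times T$ of adjacent vertices, and each satisfies $x\in X$ and $v\notin X$ with probability at least $1/4$. Taking expectations in \eqref{Eq: Cut} gives
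$$
\frac{\Sigma}{4}\leq\frac{\lambda|Y|}{2}+R\leq\frac{\Sigma}{8}+R,
$$
and hence $\Sigma\leq8R$.

Let $B_1=\{x\in Y:d_T(x)>\lambda^{3/2}\}$. Then $|B_1|\leq8R/\lambda^{3/2}=o(g/\lambda^2)$. Treating the vertices outside $Y$ and those in $Y\setminus B_1$ separately, we find
$$
\sum_{x\in V\setminus(B_0\cup B_1)}d_T(x)^2\leq4\lambda\sum_{x\in V}\deg(x)+\lambda^{3/2}\Sigma\leq1248g\lambda+O(g\lambda^{1/2}\log\lambda).
$$
For large $g$ this is at most $1250g\lambda$.
\end{proof}

\begin{lemma}\label{Lemma: Pairing}
For some $p\geq0$ with $|T|-p\leq2g/\kappa$, an oriented graph can be obtained from $G$ by successively identifying $p$ disjoint pairs of vertices of $T$.
\end{lemma}

\begin{proof}
If $|T|\leq2g/\kappa$, take $p=0$. Otherwise $|T|\geq2g/\lambda$. Let $B_1$ be given by Lemma~\ref{Lemma: Squares}, and let $B=B_0\cup B_1$. For as long as possible, choose two vertices of $T\setminus B_1$ which have not yet been paired and which do not see each other in the current oriented graph, and identify them. Let $H$ be the final oriented graph, let $p$ be the number of steps, and let $P$ be the set of the $2p$ paired vertices. Every two vertices of $W=T\setminus(B_1\cup P)$ see each other in $H$.

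Suppose for a contradiction that $|T|-p>2g/\kappa$. As $\kappa\leq\lambda$, inequality \eqref{Eq: Size of T} shows that $|T|=(2+o(1))g/\lambda$ and $p=o(g/\lambda)$. Since $|B_1|=o(g/\lambda^2)$, it follows that
\begin{equation}\label{Eq: Size of W}
|W|=(2+o(1))\frac{g}{\lambda}.
\end{equation}
We will apply Lemma~\ref{Lemma: Hansel} to $H$, $B$ and $W$, so we need to estimate $\beta$ and $Q$.

No vertex of $B\cup W$ was paired, so $e(W,B)$ is the same in $H$ as in $G$. In $G$, every vertex of $P$ has more than $\theta$ neighbours in $B$. Lemma~\ref{Lemma: Euler}, applied to the bipartite subgraph of $G$ between $B$ and $W\cup P$, therefore gives
$$
e(W,B)+2p\theta\leq2g+2|T|+2|B|.
$$
By our supposition, $2g<\kappa(|T|-p)\leq\kappa(|W|+|B_1|+p)$. Also $\kappa\leq2\theta$ for large $g$. Hence
$$
e(W,B)\leq\kappa|W|+2|T|+\kappa|B_1|+2|B|.
$$
The last two terms are $o(g/\lambda)$, and $|T|=(1+o(1))|W|$. So $\beta\leq\kappa+2+o(1)$, that is,
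\begin{equation}\label{Eq: Beta}
2^\beta\leq(2^{-10}+o(1))\frac{g}{\lambda^3}.
\end{equation}

Next, if $x$ and $y$ were identified, then the resulting vertex of $H$ has at most $d_T(x)+d_T(y)$ neighbours in $W$, where $d_T$ is computed in $G$. The square of this number is at most $2d_T(x)^2+2d_T(y)^2$. An unpaired vertex $x$ has at most $d_T(x)$ neighbours in $W$. So Lemma~\ref{Lemma: Squares} gives $Q\leq2500g\lambda$.

Substituting this bound, \eqref{Eq: Size of W} and \eqref{Eq: Beta} into Lemma~\ref{Lemma: Hansel} yields
$$
(4+o(1))\frac{g^2}{\lambda^2}\leq\Big(\frac{2500}{1024}+o(1)\Big)\frac{g^2}{\lambda^2},
$$
which is false for large $g$. Thus $|T|-p\leq2g/\kappa$.
\end{proof}

We now have everything needed for the upper bound.

\begin{proof}[Proof of Theorem~\ref{Thm: Sparse}]
Let $H$ be the oriented graph given by Lemma~\ref{Lemma: Pairing}. Its vertex set consists of $B_0$, $S$, and at most $2g/\kappa$ further vertices. In $H$, every vertex outside $B_0$ has degree at most $2\lambda^3$, and every vertex of $S$ has at most $\theta$ neighbours in $B_0$. Apply Lemma~\ref{Lemma: Collapse} with $B=B_0$ and $D=2\lambda^3$. Since $|S|\leq51g$ and $2^\theta=g/\lambda^{16}$,
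$$
\chio(G)\leq\chio(H)\leq\frac{2g}{\kappa}+\frac{312g}{\lambda^3}+\frac{51g}{2\lambda^3}+48\lambda^{12}\Big\lceil\frac{g\ln(51g+1)}{\lambda^{16}}\Big\rceil=\frac{2g}{\kappa}+O\Big(\frac{g}{\lambda^3}\Big),
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Main}]
The first inequality is Theorem~\ref{Thm: Lower}, and the second holds by definition. Theorems~\ref{Thm: Reduction} and~\ref{Thm: Sparse} together give $\chio(g)\leq2g/\kappa+O(g/\lambda^3)$. As
$$
\frac{2g}{\kappa-1}-\frac{2g}{\kappa}\geq\frac{2g}{\lambda^2},
$$
we conclude that $\chio(g)\leq2g/(\kappa-1)$ for all sufficiently large $g$. This is the third inequality.
\end{proof}

\section{Future Work}

Theorem~\ref{Thm: Main} is a statement about large $g$, and it does not help with the exact value of $\chio(g)$ for small $g$. For large $g$, what remains is the bounded term in the denominator. The theorem also shows that $\chio(g)-\omo(g)=O(g/\log^2g)$, and this difference may be much smaller.

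\begin{question}
Is $\chio(g)-\omo(g)=o(g/\log^2g)$? Does $2g/\chio(g)-\log g+3\log\log g$ tend to a limit?
\end{question}

In the arXiv version of \cite{clow}, Clow conjectured that there is a function $f(n)=n^{1+o(1)}$ with the following property: if the largest oriented clique in a minor closed family has order $n$, then every graph in the family has oriented chromatic number at most $f(n)$. For the families defined by Euler genus, Theorem~\ref{Thm: Main} gives this with $f(n)=(1+O(1/\log n))n$.

For arbitrary minor closed families the conjecture fails, by Moon's counting argument for universal tournaments \cite{moon}. The graphs whose components each have at most $n$ vertices form a minor closed family. Its largest oriented clique has order $n$, because oriented cliques are connected. Suppose that the disjoint union of all $2^{\binom n2}$ tournaments on $\{1,\dots,n\}$ has an oriented homomorphism to an oriented graph of order $k$. Each tournament is determined by the sequence of colours of its $n$ vertices, so $k^n\geq2^{\binom n2}$ and $k\geq2^{(n-1)/2}$. It would be interesting to know which minor closed families share the behaviour of surfaces.

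\end{document}
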